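# The heat equation with relay hysteresis: sharp interface regularity and rigidity at non-transversal points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t-\Delta u=\mathcal H[u]$, where $\mathcal H$ is a spatially distributed relay, in any dimension $n$. For transversal data in $W_q^{2-2/q}$ we show that the interface is Hölder continuous in time with the optimal exponent $1-\frac{n+2}{2q}$. For $n=1$ this improves the exponent $1/2$ of Apushkinskaya, Tikhomirov and Uraltseva. We then remove the transversality assumption by means of a rigidity theorem: where a solution does not overshoot a threshold, either almost no relay switches or almost all switch at once. This gives uniqueness and an exact solvability criterion for data that touch a threshold. It also settles the non-existence conjecture of the same authors, which is true after a necessary correction.

## 1. Introduction

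### 1.1. The problem

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded connected open set with smooth boundary, and let $\alpha<\beta$. The *data* are a function $\varphi\in C(\overline\Omega)$ and a Borel function $h:\overline\Omega\to\{\pm1\}$, with $h=1$ on $\{\varphi\le\alpha\}$ and $h=-1$ on $\{\varphi\ge\beta\}$.

For continuous $u$ with $u(\cdot,0)=\varphi$, the *relay* $\mathcal H[u](x,\cdot)$ is the right-continuous function that starts at $h(x)$, jumps from $1$ to $-1$ when $u(x,\cdot)$ reaches $\beta$, jumps from $-1$ to $1$ when $u(x,\cdot)$ reaches $\alpha$, and is otherwise constant. It is measurable in $(x,t)$ [V2, §VI.1]. With $L=\partial_t-\Delta$, the problem is
$$
Lu=\mathcal H[u]\ \text{ in }\Omega\times(0,T),\qquad \partial_\nu u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=\varphi. \tag{P}
$$

Let $S(t)$ be the Neumann heat semigroup and $Gf(t)=\int_0^tS(t-\tau)f(\tau)\,d\tau$. A *solution* is a function $u\in C(\overline\Omega\times[0,T])$ with
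$$u=S(t)\varphi+G\mathcal H[u].$$
If $\varphi\in W_q^{2-2/q}(\Omega)$, $q>n+2$, and $\partial_\nu\varphi=0$, these are exactly the $W_q^{2,1}$ solutions of the literature. The substitution $(u,h)\mapsto(\alpha+\beta-u,-h)$ exchanges the thresholds, so we usually discuss only $\beta$.

The *active set* is the compact set $A=A_\alpha\cup A_\beta$, where
$$A_\beta=\{\varphi=\beta\}\cap\overline{\{h=1\}},\qquad A_\alpha=\{\varphi=\alpha\}\cap\overline{\{h=-1\}}.$$
We distinguish two kinds of points $x_0\in A_\beta\cap\Omega$, and symmetrically in $A_\alpha\cap\Omega$.

- The point $x_0$ is *transversal* if $\varphi$ is $C^1$ near $x_0$ and $\nabla\varphi(x_0)\ne0$.
- The point $x_0$ is *touching* if it has a connected open neighbourhood $D\Subset\Omega$ with $\alpha<\varphi\le\beta$ on $\overline D$ and $\varphi<\beta$ on $\partial D$. We call $D$ a *touching neighbourhood*.

The "topologically non-transversal" points of [ATU] are those where $\varphi(x_0)=\beta$ and $h=1$ in a punctured neighbourhood of $x_0$, together with their analogues at $\alpha$. They are touching points.

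### 1.2. Previous results

Weak solutions for set-valued relaxations of the relay were constructed by Alt [A] and Visintin [V1]. For (P) itself the following is known.

**Transversal data.** Let $n=1$ and $\varphi\in W_q^{2-2/q}$, $q>3$, with finitely many changes of phase. Gurevich, Shamin and Tikhomirov [GST] proved local existence, with an interface that is Hölder continuous of order less than $1-3/q$. Uniqueness is due to Gurevich and Tikhomirov [GT1]. Apushkinskaya, Tikhomirov and Uraltseva [ATU, Theorems 2.1, 3.1, 4.1] obtained the exponent $1/2$, and a Lipschitz interface when $\varphi\in W^2_\infty$.

For $n\ge2$, Curran [C] (see [CGT, §2.3]) proved local existence and uniqueness when $\varphi\in W_q^{2-2/q}$, $q>n+2$, and the initial phase boundary is a continuous graph near the active points. Apushkinskaya and Uraltseva [AU1] proved interior one-sided bounds for $u_t$, and $W^{2,1}_\infty$ bounds away from the stationary parts of the interface.

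**Non-transversal data.** Lattice approximations develop a microstructure called rattling [GT2]. Non-existence for (P) was posed as an open problem in [AU2, §5], both for non-transversal data and for data with values in $[\alpha,\beta]$.

Theorem 5.1 of [ATU] shows, for $n=1$, that a topologically non-transversal point does not generate an interface curve. The authors conjecture that no solution exists. They leave open two possibilities: that the switching relays form a nowhere dense set of positive measure, and that a whole interval reaches the threshold at one instant.

### 1.3. New results

We write $C^{1,0}=C^1$.

**Theorem 1 (transversal data).** Suppose that every active point is transversal and that $\varphi$ is $C^{1,\gamma}$ near $A$, where $0\le\gamma\le1$. Put $\lambda=(1+\gamma)/2$. For all sufficiently small $T$ the following hold.

(a) Problem (P) has exactly one solution $u$.

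(b) There are finitely many cylinders $P=B'\times(-\ell,\ell)$, each in its own orthonormal coordinates $(x',x_n)$ and each attached to one threshold, outside which no relay switches. In a $\beta$-cylinder,
$$\mathcal H[u](x,t)=-1\iff h(x)=-1\ \text{ or }\ x_n\ge s(x',t),\tag{1}$$
and symmetrically in an $\alpha$-cylinder. The function $s$ is Lipschitz in $x'$, uniformly in $t$, and
$$0\le s(x',t_1)-s(x',t_2)\le C\,(t_2^\lambda-t_1^\lambda),\qquad 0\le t_1\le t_2\le T.\tag{2}$$
In particular, $s$ is $\lambda$-Hölder in $t$ on $[0,T]$ and locally Lipschitz for $t>0$.

(c) The function $w=u-S(t)\varphi$ satisfies $w_t,\Delta w\in L^\infty(\Omega\times(0,T))$.

(d) If $\varphi\in W_q^{2-2/q}(\Omega)$ with $n+2<q<\infty$, then (2) holds with $\lambda=1-\frac{n+2}{2q}$. No larger Hölder exponent holds for all transversal data in this class. Likewise, $(1+\gamma)/2$ is optimal in the class $C^{1,\gamma}$ for $\gamma<1$.

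For $n=1$ and every $q>3$,
$$1-\frac3{2q}>\max\Big\{\frac12,\ 1-\frac3q\Big\}.$$
The case $\gamma=1$ contains the Lipschitz theorem of [ATU], and under its hypotheses part (c) adds that $u\in W^{2,1}_\infty$. No regularity of the initial phases is required in any dimension.

The next theorem is the central result. We apply it to $U=\beta-u$, with $r(x)$ the switching time of the relay at $x$.

**Theorem 2 (rigidity).** Let $D\subset\mathbb R^n$ be open and connected, and let $Q=D\times(t_-,t_+)$. Let $r:D\to[t_-,t_+]$ be Borel, and put
$$E=\{t_-<r<t_+\},\qquad \chi(x,t)=\mathbf 1_{\{t\ge r(x)\}}.$$
Suppose that $U\in C(Q)$ satisfies
$$U\ge0,\qquad LU=2\chi-1\ \text{ in }\mathcal D'(Q),\qquad U(x,r(x))=0\ \text{ for }x\in E.$$
Then either $|E|=0$, or there is $t_0\in(t_-,t_+)$ such that $r=t_0$ a.e. in $D$ and $U(\cdot,t_0)\equiv0$.

The second alternative occurs for $U=|t-t_0|$.

For an open set $F\subset\Omega$, the *problem frozen on $F$* is (P) with $\mathcal H[u](x,t)$ replaced by $h(x)$ for $x\in F$.

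**Theorem 3 (touching data).**

(a) Let $D$ be a touching neighbourhood. There is $T_D>0$ such that every solution of (P) satisfies $\alpha\le u\le\beta$ and $\mathcal H[u]=h$ a.e. in $D\times(0,\min\{T,T_D\})$.

(b) Suppose that every active point is transversal or touching. Cover the non-transversal ones by finitely many touching neighbourhoods, with union $F$. For all sufficiently small $T$, the problem frozen on $F$ has a unique solution $v$, and (P) has no solution other than $v$. Moreover, (P) is solvable on $[0,T]$ if and only if
$$\big|\{x\in F:\ \mathcal H[v](x,t)\ne h(x)\text{ for some }t<T\}\big|=0.$$

Part (a) excludes both possibilities left open in [ATU]. If there are no transversal points, $v$ is simply the linear solution $S(t)\varphi+Gh$. For $C^2$ data the criterion becomes explicit. Define $\eta_*>0$ and $\kappa_*$ by
$$\sqrt\pi\,\eta_*e^{\eta_*^2}=1,\qquad \kappa_*=\operatorname{erf}\eta_*\approx0.482 .$$

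**Theorem 4 (explicit thresholds).**

(a) Let $x_0\in\Omega$ and $\varphi(x_0)=\beta$. Suppose that $\varphi$ is $C^2$ near $x_0$ and that $h=1$ in a punctured neighbourhood of $x_0$.

- If $\Delta\varphi(x_0)>-1$, then (P) has no solution for any $T>0$.
- If $\Delta\varphi(x_0)<-1$ and all other active points are transversal, then (P) has a unique solution for small $T$.

(b) Let $n=1$, $\varphi\in C^2(\overline\Omega)$ and $A\subset\Omega$, and let $h$ have finitely many discontinuities. For each $b\in A$ with $\varphi'(b)=0$, put $\kappa(b)=1$ if $h(b-)=h(b+)$, and $\kappa(b)=\kappa_*$ otherwise.

- If $|\varphi''(b)|<\kappa(b)$ for some such $b$, then (P) has no solution for any $T>0$.
- If $|\varphi''(b)|>\kappa(b)$ for all such $b$, then (P) has a unique solution for small $T$.

For example, take $h=1$ on a punctured neighbourhood of $0$ and $\varphi=\beta-cx^2$ there. There is no solution if $0<2c<1$, which is the rattling regime of [GT2]. If $2c>1$ the point is no obstruction, so the conjecture of [ATU] is false as literally stated.

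Finally, we answer the question of [AU2] about data with values in $[\alpha,\beta]$, for the Neumann problem.

**Theorem 5 (data between the thresholds).** Let $\alpha\le\varphi\le\beta$, and suppose that $\varphi$ and $h$ are not both a.e. constant. Then every solution of (P), on any interval $[0,T]$, has $\mathcal H[u]=h$ a.e. Consequently
$$T\,\Big|\int_\Omega h\Big|\le(\beta-\alpha)|\Omega|.$$

Taking $h\equiv1$ and a nonconstant $\varphi$ with $\alpha<\varphi<\beta$ shows that Theorem 1 cannot be made global in time. We do not classify general degenerate data, such as saddle points for $n\ge2$.

**Sources of the methods.** The proof of Theorem 1 develops the Green function estimate of [GT1] and the one-sided estimates of [AU1, ATU]. The proof of Theorem 2 uses blow-ups, as in the parabolic obstacle problem [CPS]. Its limiting profile $-t$ also appears in the supercooled Stefan problem [EKM].

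## 2. Linear preliminaries

Let $\Gamma(x,t)$ be the heat kernel on $\mathbb R^n$, with $\Gamma=0$ for $t\le0$. We write $\Gamma_t*$ for convolution in space and $\Gamma*$ for convolution in space-time.

We use the Harnack inequality, interior estimates and the $W_p^{2,1}$ theory for the heat equation [LSU]. In particular, if $|f|\le1$, then $Gf\in W_p^{2,1}$ for all $p<\infty$, the functions $Gf$ and $\nabla Gf$ are continuous, and
$$|Gf|\le t,\qquad |\nabla Gf|\le Ct^{1/4}\qquad(t\le1).\tag{3}$$

For $t\le1$, the kernel of $S(t)$ lies between $0$ and $Ct^{-n/2}e^{-c|x-y|^2/t}$ [D, Theorem 3.2.9]. Suppose that a measurable set $Y\subset\Omega$ meets every line of some fixed direction in length at most $d$. Integrating first along those lines gives
$$\|S(t)\mathbf 1_Y\|_\infty\le C\,d\,t^{-1/2}\qquad(t\le1).\tag{4}$$

**Lemma 6.** Let $B\Subset\Omega$ be open. Let $u\in C(\overline B\times[0,T])$, $u(\cdot,0)=\varphi$ and $Lu=f\in L^\infty(B\times(0,T))$. Then
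$$u=\Gamma_t*(\varphi\mathbf 1_B)+\Gamma*(f\mathbf 1_{B\times(0,T)})+\mathcal R,$$
where $|\mathcal R|+|\nabla\mathcal R|+|\mathcal R_t|\le Ct^2$ for $x$ in any fixed compact subset of $B$.

*Proof.* The remainder is bounded and caloric, is continuous on $B\times[0,T]$, and vanishes at $t=0$. Its extension by zero is therefore caloric in $B\times(-\infty,T)$. Interior estimates bound all its derivatives, and all of them vanish at $t=0$. ∎

We record two consequences.

First, if $\varphi$ is $C^{1,\gamma}$ near a compact subset of $\Omega$, then uniformly on that subset
$$\nabla S(t)\varphi\to\nabla\varphi\quad(t\to0),\qquad |\partial_t\Gamma_t*(\varphi\mathbf 1_B)|\le Ct^{(\gamma-1)/2},\tag{5}$$
where $B\Subset\Omega$ is any open neighbourhood of the subset. For the second estimate, subtract the affine Taylor polynomial of $\varphi$ at $x$. It is annihilated by $\partial_t\Gamma_t*$, and the difference is bounded by $C|y-x|^{1+\gamma}$ on $\mathbb R^n$.

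Second, let $\varphi$ be $C^2$ near $x_0\in\Omega$, with quadratic Taylor polynomial $\varphi_2$. Suppose that $f\le\tilde f$ a.e. near $(x_0,0)$, where $\tilde f$ is bounded on $\mathbb R^{n+1}$ and vanishes for $t<0$. Then
$$u(x,t)\le\varphi_2(x)+t\Delta\varphi(x_0)+(\Gamma*\tilde f)(x,t)+o(|x-x_0|^2+t),\tag{6}$$
with equality if $f=\tilde f$ a.e. near $(x_0,0)$. To see this, apply Lemma 6 on a small ball $B$. Near $x_0$ we have $\Gamma*(\tilde f\mathbf 1_{B^c})=O(t^2)$, and for every $\varepsilon>0$,
$$|\varphi\mathbf 1_B-\varphi_2|(y)\le\varepsilon|y-x_0|^2+C_\varepsilon|y-x_0|^4.$$
The same argument shows that the error in (6) is locally uniform in $x_0$.

## 3. Transversal data

We include frozen relays in the construction, for later use.

**Proposition 7.** Let $F\subset\Omega$ be open, and suppose that all points of $A\setminus F$ are transversal. For all sufficiently small $T$, the problem frozen on $F$ has a unique solution.

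*Proof.* At a point of $A_\beta\setminus F$, choose coordinates centred there with $e_n$ in the direction of $\nabla\varphi$. Choose a cylinder $P=B'\times(-\ell,\ell)\Subset\Omega$, with $B'$ a ball, such that $\varphi$ is $C^1$ near $\overline P$ and
$$\varphi>\alpha,\quad\partial_n\varphi\ge2c_0>0\ \text{ on }\overline P,\qquad \varphi(x',-\ell)<\beta<\varphi(x',\ell)\ \text{ on }\overline{B'}.$$
For $n=1$ the factor $B'$ is absent. Proceed symmetrically on $A_\alpha\setminus F$, and select a finite cover $P_1,\dots,P_N$ of $A\setminus F$ with a common $c_0$.

On the compact set $\overline{\{h=1\}}\setminus(F\cup\bigcup P_j)$ we have $\varphi<\beta$. On $\overline{\{h=-1\}}\setminus(F\cup\bigcup P_j)$ we have $\varphi>\alpha$.

Let
$$X=\{S(t)\varphi+Gf:\ \|f\|_\infty\le1\}.$$
By weak-* compactness of the unit ball of $L^\infty$, the set $X$ is closed in $C(\overline\Omega\times[0,T])$. It contains every solution.

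By (3) and (5), for small $T$ every $v\in X$ has the following properties. No relay outside $F\cup\bigcup P_j$ switches, and in each $\beta$-cylinder
$$v>\alpha,\qquad\partial_nv\ge c_0,\qquad|\nabla v|\le C,\qquad v(x',-\ell,t)<\beta<v(x',\ell,t).$$
Hence $\{v\ge\beta\}=\{x_n\ge a_v(x',t)\}$ in this cylinder, where $a_v$ is continuous and uniformly Lipschitz in $x'$. It follows that $\mathcal H[v]$ is given by (1) with
$$s_v(x',t)=\min_{0\le\tau\le t}a_v(x',\tau).$$

For $v,\tilde v\in X$ we have $|a_v-a_{\tilde v}|\le\|v-\tilde v\|_\infty/c_0$, and the same bound holds for $|s_v-s_{\tilde v}|$. Write $\mathcal H^F$ for the frozen right-hand side. The functions $\mathcal H^F[v]$ and $\mathcal H^F[\tilde v]$ differ only between the graphs of $s_v$ and $s_{\tilde v}$ in the cylinders. By (4),
$$\|G\mathcal H^F[v]-G\mathcal H^F[\tilde v]\|_\infty\le C\sqrt T\,\|v-\tilde v\|_\infty,$$
with $C$ independent of small $T$. Thus $v\mapsto S(t)\varphi+G\mathcal H^F[v]$ is a contraction of $X$ for small $T$. ∎

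**Proof of Theorem 1.** Take $F=\varnothing$ and $T\le1$, with cylinders so small that $\varphi$ is $C^{1,\gamma}$ near their closures. Proposition 7 and its proof give (a), formula (1) with $s=s_u$, and the Lipschitz bound in $x'$.

*Proof of (2).* Let $P$ be a $\beta$-cylinder. Choose an open set $B$ with $P\Subset B\Subset\Omega$ and $\varphi>\alpha$ on $\overline B$. For small $T$ we have $u>\alpha$ in $B\times[0,T]$. Therefore $f=\mathcal H[u]\mathbf 1_B$ is nonincreasing in $t\in[0,T]$, and for $t_1\le t_2$,
$$\int_0^{t_2}\Gamma_\tau*f(t_2-\tau)\,d\tau-\int_0^{t_1}\Gamma_\tau*f(t_1-\tau)\,d\tau\le t_2-t_1.$$
Since $t_2-t_1\le\lambda^{-1}(t_2^\lambda-t_1^\lambda)$, Lemma 6 and (5) give
$$u(x,t_2)-u(x,t_1)\le C(t_2^\lambda-t_1^\lambda),\qquad x\in\overline P.$$

Fix $x'$, suppress it from the notation, and write $a=a_u$. If $t_1\le\tau\le t_2$ and $a(\tau)<a(t_1)$, then
$$c_0\big(a(t_1)-a(\tau)\big)\le u(a(t_1),\tau)-\beta=u(a(t_1),\tau)-u(a(t_1),t_1)\le C(t_2^\lambda-t_1^\lambda).$$
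So $a(\tau)\ge s(t_1)-C(t_2^\lambda-t_1^\lambda)$ for all $\tau\le t_2$. This proves (2).

*Proof of (c).* Now let $f=\mathcal H[u]$, so that $w=Gf$. By (2), the difference $f(\tau+\varepsilon)-f(\tau)$ vanishes outside finitely many layers of thickness at most $C\varepsilon\tau^{-1/2}$. We have
$$w(t+\varepsilon)-w(t)=\int_0^\varepsilon S(t+\varepsilon-\tau)f(\tau)\,d\tau+\int_0^tS(t-\tau)\big[f(\tau+\varepsilon)-f(\tau)\big]\,d\tau.$$
By (4), the right-hand side is bounded in absolute value by
$$\varepsilon+C\varepsilon\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}\,d\tau=(1+C\pi)\varepsilon.$$
Hence $w_t$ is bounded, and so is $\Delta w=w_t-f$.

*Proof of (d).* The Sobolev embedding $W_q^{2-2/q}\subset C^{1,\gamma}$, with $\gamma=1-(n+2)/q$, gives the stated exponent.

For optimality, assume $0\in\Omega$. Choose a smooth $\varphi_0>\alpha$ that equals a constant less than $\beta$ near $\partial\Omega$, has $\beta$ as a regular value, and satisfies $\varphi_0(0)=\beta$. For $\gamma<\gamma'<1$, put
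$$\varphi=\varphi_0+\varepsilon\zeta(x)|x|^{1+\gamma'},\qquad h=1\text{ exactly on }\{\varphi<\beta\},$$
where $0\le\zeta\in C_c^\infty(\Omega)$ equals $1$ near $0$. For small $\varepsilon>0$ these data are transversal. The function $\varphi$ lies in $C^{1,\gamma}$. When $\gamma=1-(n+2)/q$ it also lies in $W_q^{2-2/q}$, because $1+\gamma'+n/q>2-2/q$.

Lemma 6 gives
$$u(0,t)=\beta+c\,t^{(1+\gamma')/2}+O(t),\qquad c>0.$$
Since $\nabla u$ is bounded near $0$, for small $t$ we have $u(\cdot,t)>\beta$ on a ball of radius $c't^{(1+\gamma')/2}$ about $0$. The interface passes through $0$ at $t=0$, so its Hölder exponent is at most $(1+\gamma')/2$. Finally, $\gamma'$ can be taken arbitrarily close to $\gamma$. ∎

## 4. Proof of the rigidity theorem

Assume the hypotheses of Theorem 2. Then $U\in W^{2,1}_{p,\mathrm{loc}}(Q)$ for all $p<\infty$. The distribution $\mu=\partial_t\chi$ is the image of Lebesgue measure on $E$ under $x\mapsto(x,r(x))$. Let $\Sigma$ be its support in $Q$. By continuity, $U=0$ on $\Sigma$.

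We shall show that a canonical representative of $-U_t$ equals $1$ everywhere on $\Sigma$. This determines the past of every blow-up along $\Sigma$, and forces $\Sigma$ to be horizontal and to have no edge.

### 4.1. A pointwise time derivative

We have $L(-U_t)=-2\mu$. For an open set $O\Subset Q$, define
$$\Pi(z)=\int_O\Gamma(z-\zeta)\,d\mu(\zeta)\in[0,\infty],\qquad z\in\mathbb R^{n+1}.$$
This function is locally integrable. It is lower semicontinuous by Fatou's lemma. The semigroup property of $\Gamma$ gives
$$\int_{\mathbb R^n}\Gamma(y,\tau)\,\Pi(x+y,t-\tau)\,dy\le\Pi(x,t)\qquad(\tau>0).\tag{7}$$

The distribution $-U_t+2\Pi$ is caloric in $O$, so it is a smooth function $\omega$ there. Define, at every point of $O$,
$$\theta=\omega-2\Pi.$$
This does not depend on $O$, because the potential of a finite measure is smooth away from its support. Thus $\theta:Q\to[-\infty,\infty)$ is upper semicontinuous and equals $-U_t$ a.e. Moreover,
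$$\theta\ge0\quad\text{on }\{U=0\}.\tag{8}$$
Indeed, suppose $\theta(x_0,t_0)<0$ at a zero of $U$. Then $U_t\ge\varepsilon>0$ a.e. nearby, so $U(x_0,t)<0$ for $t$ slightly less than $t_0$. This is impossible.

### 4.2. Blow-ups

**Lemma 8.** Let $z_k=(x_k,t_k)\to z_0\in Q$, with $U(z_k)=0$ and $\theta(z_k)\to\theta(z_0)=:\theta_0$. Let $0<\rho_k\to0$, and put
$$U_k(y,\sigma)=\rho_k^{-2}U(x_k+\rho_ky,\,t_k+\rho_k^2\sigma),\qquad\chi_k(y,\sigma)=\chi(x_k+\rho_ky,\,t_k+\rho_k^2\sigma).$$
Along a subsequence, $U_k\to V$ locally uniformly in $\mathbb R^{n+1}$ and $\chi_k\to\bar\chi$ weakly-* in $L^\infty_{\rm loc}$. The limits have the following properties.

(i) $V\ge0$, $\ 0\le\bar\chi\le1$, $\ LV=2\bar\chi-1$, and $\partial_\sigma\bar\chi=0$ in $\{V>0\}$.

(ii) For $\sigma\le0$ we have $V=g(y)-\theta_0\sigma$ and, almost everywhere, $\bar\chi=m(y)$. Here $g\in W^{2,p}_{\rm loc}(\mathbb R^n)$ for all $p<\infty$, and
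$$g\ge0,\qquad g(0)=0,\qquad\nabla g(0)=0,\qquad\Delta g=1-\theta_0-2m.\tag{9}$$

(iii) $0\le\theta_0\le1$. If $\theta_0=1$, then $g\equiv0$ and $m=0$, and there is no ball $B$ such that $\partial_\sigma\bar\chi=0$ in $B\times\mathbb R$.

*Proof. Compactness.* Put $C_R=B_R\times(-R^2,R^2)$ and fix $R\ge2$. For large $k$ the function
$$H_k=U_k-\Gamma*\big((2\chi_k-1)\mathbf 1_{C_{2R}}\big)$$
is caloric in $C_{2R}$. The subtracted potential is bounded by $8R^2$, so $H_k\ge-8R^2$ and $H_k(0,0)\le8R^2$. By Harnack's inequality, $H_k$ is bounded near $(0,-1)$ uniformly in $k$. Hence $H_k$, $\nabla H_k$ and $D^2H_k$ are uniformly bounded at $(0,-1)$.

In a fixed neighbourhood $O\Subset Q$ of $z_0$, the function $U$ is the sum of $\Gamma*((2\chi-1)\mathbf 1_O)$ and a smooth function. So $H_k$ is the sum of the rescaling of that smooth function and the potential of a function that is bounded by $1$ and vanishes on $C_{2R}$. For $j=3,4$, the majorant in
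$$|D_y^j\Gamma(y,\sigma)|\le C\,(|y|+|\sigma|^{1/2})^{-n-j}$$
is integrable outside any neighbourhood of the origin in $\mathbb R^{n+1}$. Therefore $D_y^3H_k$ and $D_y^4H_k$ are uniformly bounded in $C_R$.

Use $\partial_\sigma H_k=\Delta H_k$ and integrate along segments from $(0,-1)$. This bounds, in turn, $D^2H_k$, $\nabla H_k$ and $H_k$ in $C_R$. Thus $U_k$ is locally uniformly bounded, and interior $W_p^{2,1}$ estimates give the required subsequence.

*(i)* Only the last assertion needs comment. For large $k$, a compact subset of $\{V>0\}$ lies in $\{U_k>0\}$, where $\partial_\sigma\chi_k=0$.

*(ii)* By (8), $\Pi_0:=\Pi(z_0)$ is finite, and by hypothesis $\Pi(z_k)\to\Pi_0$. Let $\Pi_k(y,\sigma)=\Pi(x_k+\rho_ky,t_k+\rho_k^2\sigma)$. For $\sigma<0$, inequality (7) gives
$$\int\Gamma(y,-\sigma)\,|\Pi_k-\Pi_0|\,dy\le\Pi(z_k)-\Pi_0+2\int\Gamma(y,-\sigma)\,(\Pi_0-\Pi_k)_+\,dy.$$
By lower semicontinuity, $(\Pi_0-\Pi_k)_+\to0$ pointwise, and these functions are bounded by $\Pi_0$. Integrating in $\sigma$ and using dominated convergence, we get $\Pi_k\to\Pi_0$ in $L^1_{\rm loc}(\{\sigma<0\})$.

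Consequently $-\partial_\sigma U_k\to\theta_0$ in the same sense. So $V=g(y)-\theta_0\sigma$ for $\sigma\le0$, where $g=V(\cdot,0)$. The equation in (i) now shows that $\bar\chi$ is independent of $\sigma<0$ and gives the formula for $\Delta g$. Elliptic regularity gives $g\in W^{2,p}_{\rm loc}$ for all $p<\infty$, so $g\in C^1$. Since $g\ge0=g(0)$, we have $\nabla g(0)=0$.

*(iii)* By (8), $\theta_0\ge0$. If $\theta_0\ge1$, then $g$ is superharmonic and has an interior minimum. Hence $g\equiv0$, and (9) gives $\theta_0=1$ and $m=0$.

Suppose in this case that $\partial_\sigma\bar\chi=0$ in $B\times\mathbb R$. Then $\bar\chi=0$ and $LV=-1$ there, so $V$ is smooth there. But $V(y,0)=0$ and $V_\sigma(y,0)=-1$, which contradicts $V\ge0$. ∎

The lemma applies to constant sequences $z_k$. Therefore $\theta\le1$ on $\{U=0\}$.

### 4.3. The value of $\theta$ on $\Sigma$

**Lemma 9.** $\theta=1$ at every point of $\Sigma$.

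*Proof.* It suffices to show that $\theta(x,r(x))=1$ for a.e. $x\in E$. Indeed, $\theta=1$ then holds on a dense subset of $\Sigma$, and upper semicontinuity gives $\theta\ge1$ on all of $\Sigma$.

Suppose this fails. By Lusin's theorem there is a compact set $K\subset E$ with $|K|>0$ on which $r$ and $x\mapsto\theta(x,r(x))$ are continuous and $\theta(x,r(x))<1$. Lemma 8 applies to $z_k=(x_k,r(x_k))$ for every convergent sequence $x_k\in K$.

*Step 1: a one-sided bound for $r$.* Let $x_0\in K$ be a density point of $K$, and put
$$M(\rho)=\max\{r(x):\ x\in K,\ |x-x_0|\le\rho\}.$$
We claim that
$$M(\rho)-M(\rho/2)=o(\rho^2).\tag{10}$$

Otherwise there are $\delta>0$ and $\rho_k\to0$ with $M(\rho_k)-M(\rho_k/2)\ge\delta\rho_k^2$. Let $x_k$ attain $M(\rho_k)$, and blow up at $(x_k,r(x_k))$ with scale $\rho_k$. We may assume that $(x_0-x_k)/\rho_k\to e$, where $|e|\le1$. Since $K$ has density one at $x_0$,
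$$\bar\chi=1\quad\text{a.e. on }B_1(e)\times(0,\infty)\ \text{ and on }\ B_{1/2}(e)\times(-\delta,\infty).$$

In particular, $m=1$ a.e. on $B_{1/2}(e)$. Also $m=1$ a.e. on $B_1(e)\cap\{g>0\}$, because by Lemma 8(i) the function $\bar\chi$ is independent of $\sigma$ near each point $(y,0)$ with $g(y)>0$. By (9), $\Delta g=-1-\theta_0\le-1$ a.e. on both of these sets. On $\{g=0\}$ we have $\Delta g=0$ a.e., since $g\in W^{2,p}_{\rm loc}$.

Thus $g$ is nonnegative and superharmonic in $B_1(e)$, and is not identically zero there. By the strong minimum principle, $g>0$ in $B_1(e)$. Hence $\Delta g\le-1$ a.e. in this ball, and comparison gives
$$g(y)\ge\frac{1-|y-e|^2}{2n}\qquad\text{on }\overline{B_1(e)}.$$
If $|e|<1$, this contradicts $g(0)=0$. If $|e|=1$, it contradicts $g(0)=0$, $\nabla g(0)=0$. This proves (10).

Since $M(\rho)\to r(x_0)$ as $\rho\to0$, summing (10) over the radii $2^{-j}\rho$ gives
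$$r(x)-r(x_0)\le o(|x-x_0|^2)\qquad\text{as }K\ni x\to x_0.\tag{11}$$

*Step 2: a two-sided bound.* By (11), the closed sets
$$K_j=\{x\in K:\ r(\tilde x)\le r(x)+|\tilde x-x|^2\text{ for all }\tilde x\in K\text{ with }|\tilde x-x|<1/j\}$$
cover almost all of $K$. Choose $j$ with $|K_j|>0$, and a density point $x_0\in K_j$ of $K_j$. It is also a density point of $K$. For $x\in K_j$ near $x_0$, use the definition of $K_j$ with $\tilde x=x_0$, together with (11):
$$-|x-x_0|^2\le r(x)-r(x_0)\le o(|x-x_0|^2).$$

Blow up at the fixed point $(x_0,r(x_0))$. The lower bound gives $\bar\chi=0$ a.e. on $\{\sigma<-|y|^2\}$, so $m=0$. The upper bound gives $\bar\chi=1$ a.e. on $\{\sigma>0\}$. Hence $\bar\chi=\mathbf 1_{\{\sigma>0\}}$, and Lemma 8(i) forces $g=V(\cdot,0)\equiv0$. Now (9) gives $\theta(x_0,r(x_0))=1$, contrary to the choice of $K$. ∎

### 4.4. Completion of the proof of Theorem 2

Suppose $|E|>0$, so that $\Sigma\ne\varnothing$. By Lemma 9, Lemma 8 applies with $\theta_0=1$ to every sequence in $\Sigma$ that converges in $Q$. Every resulting limit satisfies $V=-\sigma$ for $\sigma\le0$.

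*Step 1: $\Sigma$ is flat.* For each $z_0\in\Sigma$ and $\delta>0$, any two points $(x,t),(\tilde x,\tilde t)\in\Sigma$ sufficiently close to $z_0$ satisfy
$$|t-\tilde t|\le\delta|x-\tilde x|^2.\tag{12}$$

Otherwise there are pairs of points of $\Sigma$ converging to $z_0$ with
$$\rho_k^2:=t_k-\tilde t_k>\delta|x_k-\tilde x_k|^2.$$
Blow up at $(x_k,t_k)$ with scale $\rho_k$. Then $U_k(y_k,-1)=0$ for a bounded sequence $y_k$, whereas $V(\cdot,-1)\equiv1$. This is a contradiction.

*Step 2: $\Sigma$ has no edge.* Fix $(x_0,t_0)\in\Sigma$. Choose $\varepsilon\in(0,1)$ so that
$$Z=\overline{B_\varepsilon(x_0)}\times[t_0-\varepsilon,t_0+\varepsilon]\subset Q$$
and (12) holds on $\Sigma\cap Z$ with $\delta=1$. Then $\Sigma\cap Z$ is the graph of a continuous function $\psi$ over a compact set $Y\ni x_0$, and $|\psi-t_0|\le\varepsilon^2<\varepsilon$.

We claim that $B_{\varepsilon/2}(x_0)\subset Y$. If not, take $\xi\in B_{\varepsilon/2}(x_0)\setminus Y$ and a point $x_1\in Y$ nearest to $\xi$. The open ball $\tilde B$ with centre $\xi$ and radius $|\xi-x_1|$ lies in $B_\varepsilon(x_0)\setminus Y$. Hence $\mu=0$ on $\tilde B\times(t_0-\varepsilon,t_0+\varepsilon)$.

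Blow up at the fixed point $(x_1,\psi(x_1))$. The rescaled balls exhaust an open half-space, so $\partial_\sigma\bar\chi=0$ on the product of that half-space with $\mathbb R$. This contradicts Lemma 8(iii) and proves the claim.

*Step 3: conclusion.* By (12), $\psi$ has zero differential at every point of $B_{\varepsilon/2}(x_0)$. So $\psi\equiv t_0$ there, and near $(x_0,t_0)$ the set $\Sigma$ coincides with $\{t=t_0\}$.

This holds at every point of $\Sigma$. The set $\{x\in D:(x,t_0)\in\Sigma\}$ is therefore open. It is also nonempty and relatively closed, so it equals $D$. In particular, $U(\cdot,t_0)\equiv0$.

Finally, suppose that $\{r\ne t_0\}$ has positive measure, and let $x_1\in D$ be a density point of this set. Near $(x_1,t_0)$ the measure $\mu$ is carried by $\{t=t_0\}$. Thus, for small $\rho$,
$$\mu\big((x_1,t_0)+C_\rho\big)=|\{r=t_0\}\cap B_\rho(x_1)|=o(\rho^n).$$
In a blow-up at $(x_1,t_0)$, the mass of $\partial_\sigma\chi_k$ in $C_R$ is $\rho_k^{-n}\mu((x_1,t_0)+C_{R\rho_k})$, which tends to zero. Hence $\partial_\sigma\bar\chi=0$, again contradicting Lemma 8(iii). Therefore $r=t_0$ a.e. ∎

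## 5. Solvability without transversality

We repeatedly use the following maximum principle. On the open set $\{u>\beta\}$, a solution is smooth and satisfies $Lu=-1$. Hence, if $u\le\beta$ on the parabolic boundary of a region, then $u\le\beta$ in the region.

### Proof of Theorem 3

(a) Let $D$ be a touching neighbourhood for $\beta$. Every solution satisfies $|u-S(t)\varphi|\le t$. So there is $T_D>0$, independent of $u$, such that
$$u>\alpha\ \text{ on }\overline D,\qquad u<\beta\ \text{ on }\partial D,\qquad\text{for }t\le T':=\min\{T,T_D\}.$$
The maximum principle gives $U:=\beta-u\ge0$ in $D\times(0,T')$.

Put $r(x)=0$ if $h(x)=-1$. If $h(x)=1$, let $r(x)$ be the first time in $[0,T']$ at which $u(x,\cdot)=\beta$, or $T'$ if there is no such time. This hitting time is lower semicontinuous, so $r$ is Borel. Since no relay in $D$ reaches $\alpha$, we have $LU=-\mathcal H[u]=2\chi-1$.

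Theorem 2 applies. Its second alternative is impossible, because $U$ is continuous on $\overline D\times[0,T']$ and positive on $\partial D$. Hence $|E|=0$, which proves (a).

(b) Transversality is an open condition, so the non-transversal active points form a compact set and the finite cover exists. Proposition 7 gives $v$. By (a), for small $T$ every solution of (P) solves the frozen problem, and so equals $v$.

Conversely, $v$ solves (P) if and only if $\mathcal H[v]=h$ a.e. in $F\times(0,T)$. By Fubini's theorem and the right-continuity of the relay, this is the stated condition. ∎

### Proof of Theorem 4

(a) Since $h=1$ implies $\varphi<\beta$, every small ball $D$ about $x_0$ is a touching neighbourhood.

Suppose that a solution exists. By Theorem 3(a), $u\le\beta$ and $Lu=1$ a.e. near $(x_0,0)$. The equality case of (6) gives
$$u(x_0,t)=\beta+\big(1+\Delta\varphi(x_0)\big)t+o(t).$$
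Hence $\Delta\varphi(x_0)\le-1$.

Now suppose $\Delta\varphi(x_0)<-1$ and that all other active points are transversal. Let $v$ solve the problem frozen on $D$. By (6), uniformly for $x$ near $x_0$,
$$v(x,t)=\varphi(x)+\big(1+\Delta\varphi(x)\big)t+o(t)<\beta\qquad\text{for small }t>0.$$
On the rest of $\overline D$, continuity gives $v<\beta$ for small $t$. Also $v>\alpha$ on $\overline D$ for small $t$. So no relay in $D$ switches, and Theorem 3(b) applies.

(b) Every active point is a discontinuity of $h$, so $A$ is finite. Let $b\in A_\beta$ with $\varphi'(b)=0$. If $h(b-)=h(b+)$, the common value is $1$, and the local analysis in (a) applies.

Otherwise, after a translation and a reflection, $b=0$ and $h=\operatorname{sgn}x$ for $0<|x|\le\delta$. Take $\delta$ so small that $\varphi>\alpha$ on $[-\delta,\delta]$. Since $\varphi<\beta$ on $(0,\delta]$, we have $\varphi''(0)=-\kappa$ with $\kappa\ge0$.

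The heat potential of $\operatorname{sgn}x$ is
$$W(x,t)=\int_0^t\operatorname{erf}\frac{x}{2\sqrt\tau}\,d\tau .$$
It is odd in $x$. For $\eta=x/(2\sqrt t)\ge0$, direct integration and differentiation give
$$\frac{W(x,t)}{t+x^2/2}=\Phi(\eta):=\operatorname{erf}\eta+\frac{2\eta\,(\pi^{-1/2}e^{-\eta^2}-\eta)}{1+2\eta^2},\qquad
\Phi'(\eta)=\frac{4(\pi^{-1/2}e^{-\eta^2}-\eta)}{(1+2\eta^2)^2}.$$
Therefore
$$W\le\kappa_*\,(t+x^2/2),\qquad\text{with equality on }x=2\eta_*\sqrt t.\tag{13}$$

*Non-existence.* Let $u$ be a solution. Near $(0,0)$ we have $u>\alpha$, and hence $\mathcal H[u]\le\operatorname{sgn}x$ a.e. By (6),
$$u-\beta\le W-\kappa\,(t+x^2/2)+o(t+x^2).\tag{14}$$

Since $W(-\sqrt t,t)=-ct$ with $c>0$, there is a small $T'>0$ such that $u(-\sqrt t,t)<\beta$ and $u(\delta,t)<\beta$ for $0<t\le T'$. We may also assume $u>\alpha$ on $[-\delta,\delta]\times[0,T']$. As $\varphi\le\beta$ on $[0,\delta]$, the maximum principle gives
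$$u\le\beta\qquad\text{for }-\sqrt t\le x\le\delta,\quad 0\le t\le T'.$$

Apply Theorem 2 to $\beta-u$ in $(0,\delta)\times(0,T')$. The second alternative is excluded by $u(\delta,t)<\beta$, so almost no relay in $(0,\delta)$ switches. The relays in $(-\delta,0]$ do not switch either, because $u>\alpha$.

Thus $\mathcal H[u]=\operatorname{sgn}x$ a.e. near $(0,0)$, and (14) is an equality. Evaluate it on $x=2\eta_*\sqrt t$, where $u\le\beta$. By (13), $\kappa\ge\kappa_*$. Together with (a), this proves the non-existence statement.

*Existence.* Suppose $|\varphi''(b)|>\kappa(b)$ at every non-transversal $b\in A$. Each such $b$ is a strict local maximum if $b\in A_\beta$, and a strict local minimum if $b\in A_\alpha$. So it is a touching point. Freeze the problem on small disjoint intervals about these points, and let $v$ be the frozen solution.

At a point with $h(b-)\ne h(b+)$, normalized as above, $v$ satisfies (14) with $\kappa>\kappa_*$. By (13), $v<\beta$ near $(0,0)$ for $t>0$. On the rest of the interval, continuity gives $v<\beta$ for small $t$. Points with $h(b-)=h(b+)$ were treated in (a). Hence no frozen relay reaches its switching threshold for small $t$, and Theorem 3(b) gives existence and uniqueness. ∎

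### Proof of Theorem 5

Multiply the equation by $(u-\beta)_+$, integrate over $\Omega\times(\varepsilon,t)$, and let $\varepsilon\to0$. Since $\mathcal H[u]\,(u-\beta)_+\le0$, we obtain $u\le\beta$. By symmetry, $u\ge\alpha$.

Every point of $\Omega\times(0,T)$ has a neighbourhood $B\times I$, with $B$ a ball and $I$ an interval, on which $u>\alpha$ throughout or $u<\beta$ throughout. There Theorem 2 applies to $\beta-u$ or to $u-\alpha$, respectively. So in $B\times I$ one of the following holds:

- $\partial_t\mathcal H[u]=0$;
- for some $t_0\in I$, we have $\mathcal H[u]=\pm\operatorname{sgn}(t-t_0)$ a.e. with a fixed sign, and $u(\cdot,t_0)$ is constant on $B$.

Since $\Omega$ is connected, the support of $\partial_t\mathcal H[u]$ is therefore $\Omega\times J$, where $J$ is a relatively closed discrete subset of $(0,T)$. Moreover, $u(\cdot,t_0)$ is constant on $\Omega$ for each $t_0\in J$.

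Suppose that $J$ contains a point $t_0$. On each component of $(0,T)\setminus J$, the function $\mathcal H[u]$ is independent of $t$. Each component has an endpoint in $J$, so by the second alternative $\mathcal H[u]$ is also a.e. constant in $x$ there. Thus $\mathcal H[u]$ is a.e. a function of $t$ alone.

It follows that
$$h(x)=\lim_{t\to0}\frac1t\int_0^t\mathcal H[u](x,\tau)\,d\tau$$
is a.e. constant. Also $S(t_0)\varphi=u(\cdot,t_0)-G\mathcal H[u](t_0)$ is constant. Expansion in Neumann eigenfunctions then shows that $\varphi$ is constant. This contradicts the hypothesis.

Hence $J=\varnothing$ and $\mathcal H[u]=h$ a.e. Finally,
$$\int_\Omega u(\cdot,T)-\int_\Omega\varphi=T\int_\Omega h,$$
and $\alpha\le u\le\beta$ gives the bound on $T$. ∎
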